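\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problem}[thm]{Problem}
\newtheorem{observation}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cay}{\mathop{\mathsf{Cay}}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\title[Cayley graphs with two extra generators]{On hamiltonian circles in Cayley graphs \\ with two extra generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely presented (or, more generally, accessible) group that has an element of infinite order. We find an element $w$ of~$G$, such that every connected, locally finite Cayley graph of~$G$ whose generators include $w$ and~$w^8$ has a hamiltonian circle. Hence, each Cayley graph of~$G$ can be made hamiltonian by adding two generators. We also show that every nontrivial torsion-free group of finite rank~$d$ has a hamiltonian Cayley graph of degree at most $2d+2$. This bound is sharp, and was proved for free groups by B.\,Miraftab and D.\,W.\,Morris. Both results come from a sufficient condition for hamiltonicity that applies to locally finite graphs with any number of ends.
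\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{hamiltonian} if some cycle passes through all of its vertices. The Cayley-graph form of Lov\'asz's conjecture asserts that every finite, connected Cayley graph with at least three vertices is hamiltonian. It remains open (see \cite{MaZhao} for recent progress), so it is natural to ask what happens when we are allowed to choose the generators. The following is a well-known result of this kind.

\begin{thm}[I.\,Pak and R.\,Radoi\v{c}i\'c \cite{PakRadoicic}]
A finite group $G$ of order at least~$3$ has a generating set of size at most $\log_2 |G|$ whose Cayley graph is hamiltonian.
\end{thm}

We study the corresponding problem for infinite groups, where cycles are replaced by circles.

\begin{definition}[see \cite{DiestelKuhn}]
Let $X$ be a connected, locally finite graph, and let $|X|$ be its Freudenthal compactification, which has one point at infinity for each end of~$X$. A \emph{hamiltonian circle} in~$X$ is a subspace of~$|X|$ that is homeomorphic to~$S^1$ and contains every vertex. We identify it with the $2$-factor formed by its edges, and we say that $X$ is \emph{hamiltonian} if it has one. When $X$ has one end, a hamiltonian circle is the same as a two-way-infinite hamiltonian path.
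\end{definition}

\begin{notation}
For $S \subseteq G \smallsetminus \{1\}$, the graph $\cay(G;S)$ has vertex set~$G$, and an edge joining $g$ to~$gs$ for all $g \in G$ and $s \in S$. We do not require $S$ to be symmetric, so the degree is at most $2|S|$. The \emph{rank} $d(G)$ is the least size of a generating set of~$G$.
\end{notation}

Infinite Cayley graphs need not be hamiltonian. Trees are the simplest examples, and others are given in~\cite{MR-Hamilton}. This leads to:

\begin{problem} \label{MainProblem}
How many elements must be added to a finite generating set of an infinite group~$G$ to obtain a hamiltonian Cayley graph? How small can the degree of a hamiltonian Cayley graph of~$G$ be, in terms of $d = d(G)$?
\end{problem}

A.\,Georgakopoulos \cite{Georgakopoulos} proved that the cube of a connected, locally finite graph is hamiltonian, and that the square suffices if the graph is $2$-connected. This gives degree $O(d^3)$, or $O(d^2)$, and we know of no better general bound. Much more is known for two special classes of groups.
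\begin{itemize}
\item B.\,Miraftab and T.\,R\"uhmann \cite{MR-Cycles} showed that one extra generator is enough if $G$ has two ends.
\item Georgakopoulos conjectured that degree $O(n)$ is possible for the free group~$F_n$. B.\,Miraftab and D.\,W.\,Morris \cite{MiraftabMorris} proved this, with the optimal value $2n+2$. They deduced the bound $2m + 4n + 2$ for a group that contains $F_n$ with index~$m$.
\end{itemize}

Our main theorem shows that the answer to the first question in Problem~\ref{MainProblem} is at most~$2$ for a very large class of groups. Moreover, the same two elements work for all generating sets. The word \emph{accessible} is explained in Definition~\ref{AccessibleDefn}. It applies to all finitely presented groups, and to all finitely generated groups that are torsion-free or have finitely many ends.

\begin{thm} \label{Main}
Let $G$ be an accessible group that has an element of infinite order. Then there exists $w \in G$, such that\/ $\cay \bigl( G; S \cup \{w, w^8\} \bigr)$ has a hamiltonian circle for every finite generating set~$S$ of~$G$.
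\end{thm}

\begin{cor}
Each group~$G$ as in Theorem~\ref{Main} has a hamiltonian Cayley graph of degree at most $2\,d(G) + 4$.
\end{cor}

If $F_n$ has index~$m$ in~$G$, then $d(G) \le n + \log_2 m$, because adjoining a new element to a subgroup divides its index by at least~$2$. So the bound for virtually free groups drops to $2n + 2\log_2 m + 4$.

When there is no torsion, we can save one more generator. Thus, the exact bound of~\cite{MiraftabMorris} for free groups holds for all torsion-free groups:

\begin{thm} \label{TorsionFree}
Every nontrivial, finitely generated, torsion-free group~$G$ has a generating set of size at most $d(G) + 1$ whose Cayley graph has a hamiltonian circle. In particular, it has a hamiltonian Cayley graph of degree at most $2\,d(G) + 2$.
\end{thm}

\begin{remark}
The bound cannot be lowered, because every $n$-element generating set of~$F_n$ is a free basis, and its Cayley graph is a tree.
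\end{remark}

Both theorems rest on the following result, which makes no assumption about symmetry, degrees, or the number of ends.

\begin{thm} \label{GraphThm}
Let $X$ be a connected, locally finite graph, and let $F$ be a $2$-factor of~$X$, such that
\begin{enumerate}
\item each component of~$F$ is a two-way-infinite path, and
\item each finite edge cut of~$X$ contains an edge of~$F$.
\end{enumerate}
Let $X^+$ be obtained from~$X$ by joining all pairs of vertices whose distance in~$F$ is exactly~$8$. Then $X^+$ has a hamiltonian circle.
\end{thm}

The hamiltonian circles in free groups that are constructed in~\cite{MiraftabMorris} are $2$-factors of the form $\cay(F_n; \{w\})$, where $w$ is the boundary word of a surface. For a typical element~$w$ of a typical group, the paths of $\cay(G;\{w\})$ do not form a circle. Theorem~\ref{GraphThm} shows that, once $w^8$ is available, it is enough for them to cross all of the finite cuts. We give this property a name.

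\begin{definition} \label{BindingDefn}
An element~$w$ of a finitely generated group~$G$ is \emph{binding} if it has infinite order, and the only subsets~$U$ of~$G$, such that $Uw = U$ and finitely many edges of $\cay(G;S)$ leave~$U$, are $\emptyset$ and~$G$. (This is independent of the finite generating set~$S$, by Observation~\ref{SameClopen}.)
\end{definition}

Applying Theorem~\ref{GraphThm} with $F = \cay(G;\{w\})$ gives:

\begin{cor} \label{BindingCor}
If $w$ is binding, then\/ $\cay(G;S)$ has a hamiltonian circle for every finite generating set~$S$ that contains $w$ and~$w^8$.
\end{cor}

In a group with finitely many ends, all elements of infinite order are binding (see Lemma~\ref{FewEnds}). So a single extra generator is often enough:

\begin{cor}
If $G$ has finitely many ends, $S$ is a finite generating set of~$G$, and $s \in S$ has infinite order, then\/ $\cay \bigl( G; S \cup \{s^8\} \bigr)$ has a hamiltonian circle.
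\end{cor}

The plan of the proof of Theorem~\ref{GraphThm} is to find a graph with the same ends as~$X$, correct the parity of its cuts, and turn an Euler tour into a hamiltonian circle. This plan is due to Georgakopoulos~\cite{Georgakopoulos}, and was developed for line graphs by R.\,Brewster and D.\,Funk~\cite{BrewsterFunk} and F.\,Lehner~\cite{Lehner}. (See also B.\,Li~\cite{Li} for the role of subgraphs with the same ends.) The new point is that all of the ends can be captured by adding to~$F$ a set of edges that is \emph{arbitrarily sparse}. This leaves enough room to make all of the remaining adjustments along the paths of~$F$.

Binding elements are found by a version of Whitehead's cut-vertex argument. The idea is not ours: see C.\,Cashen and N.\,Macura~\cite{CashenMacura} for free groups, and V.\,Guirardel and G.\,Levitt~\cite{GuirardelLevitt} for actions on trees. We give a complete proof of the version that we need.

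Our results do not completely settle Problem~\ref{MainProblem}:

\begin{question}
Is one extra generator always enough? Is a bounded number enough for all infinite torsion groups, and for all inaccessible groups?
\end{question}

Remark~\ref{TorsionRem} gives a partial answer for torsion groups. Also, we do not settle the conjecture of~\cite{MR-Cycles} that no extra generator is needed for groups with at most two ends (unless the Cayley graph is a two-way-infinite path).

The paper is organized as follows. Section~\ref{PrelimSect} records the known results that we use. Section~\ref{LineSect} constructs systems of paths in $\cay(\Z;\{1,8\})$. Section~\ref{LinkSect} finds the sparse set of edges, and Section~\ref{CircleSect} proves Theorem~\ref{GraphThm}. Finally, Section~\ref{GroupSect} constructs binding elements, and proves Theorems~\ref{Main} and~\ref{TorsionFree}.

\section{Preliminaries} \label{PrelimSect}

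\subsection{Edge cuts, circles, and Euler tours}

\begin{definition}
Let $X$ be a locally finite graph or multigraph. For $U \subseteq V(X)$, let $\delta_X(U)$ be the set of edges that have exactly one endpoint in~$U$. We say that these edges \emph{leave}~$U$. The set~$U$ is \emph{clopen} if $\delta_X(U)$ is finite. If, in addition, $\emptyset \neq U \neq V(X)$, then $\delta_X(U)$ is a \emph{finite edge cut}.
\end{definition}

The clopen sets form a Boolean algebra that contains the finite sets.

\begin{observation} \label{SameClopen}
Adding edges between vertices at bounded distance in~$X$ does not change the clopen sets. (A new edge that leaves~$U$ is within bounded distance of $\delta_X(U)$.) Hence, $X$ and~$X^+$ have the same clopen sets in Theorem~\ref{GraphThm}, and so do any two connected, locally finite Cayley graphs of the same group.
\end{observation}

\begin{lem}[{\cite[Thm.~3]{KLT}}] \label{CutCriterion}
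A $2$-factor~$C$ of a connected, locally finite graph is a hamiltonian circle if and only if
\begin{enumerate}
\item the number of edges of~$C$ in each finite edge cut is even and nonzero, and
\item any two distinct edges of~$C$ are the only edges of~$C$ in some finite edge cut.
\end{enumerate}
\end{lem}

These conditions depend only on~$C$ and the family of clopen sets. Therefore:

\begin{cor} \label{Transfer}
Let $Y$ be a connected, spanning subgraph of a locally finite graph~$X$. If $Y$ and~$X$ have the same clopen sets, then each hamiltonian circle in~$Y$ is a hamiltonian circle in~$X$.
\end{cor}

An \emph{Euler tour} of a connected, locally finite multigraph~$E$ is a continuous map $\sigma \colon S^1 \to |E|$ that traverses every edge exactly once. We assume that $\sigma$ is not constant on any interval. Each visit of~$\sigma$ to a vertex arrives along one edge and departs along another, so $\sigma$ determines a pairing of the edges at each vertex.

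\begin{thm}[Diestel--K\"uhn \cite{DiestelKuhn}, Georgakopoulos {\cite[Thm.~4]{Georgakopoulos}}] \label{Euler}
If all finite edge cuts of a connected, locally finite multigraph have even size, then it has an Euler tour that visits each end exactly once.
\end{thm}

\subsection{Rectangular grids}

The \emph{colour} of a point $(i,j) \in \Z^2$ is the parity of $i + j$.

\begin{thm}[Itai--Papadimitriou--Szwarcfiter \cite{IPS}] \label{Grid}
Let $x$ and~$y$ be distinct vertices of a $p \times q$ rectangular grid, with $p,q \ge 4$. There is a hamiltonian path from $x$ to~$y$ if either
\begin{enumerate}
\item $pq$ is even, and $x$ and~$y$ have different colours, or
\item $pq$ is odd, and $x$ and~$y$ both have the colour of the corners.
\end{enumerate}
\end{thm}

\subsection{Groups acting on trees}

We use basic facts of Bass--Serre theory \cite{ScottWall, Serre}. Actions on trees have no inversions. An automorphism of a tree that fixes no vertex is \emph{hyperbolic}. It acts by translation on a unique two-way-infinite path, its \emph{axis}, and moves the points of the axis away from its \emph{repelling} end and toward its \emph{attracting} end. If a finitely generated group has no global fixed point, then it contains hyperbolic elements, and the union of their axes is an invariant subtree.

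\begin{definition} \label{AccessibleDefn}
A finitely generated group~$G$ is \emph{accessible} if it acts on a tree with finitely many orbits of edges, such that the edge stabilizers are finite, and each vertex stabilizer is finite or one-ended. (The vertex stabilizers of such an action are finitely generated.)
\end{definition}

M.\,J.\,Dunwoody~\cite{Dunwoody} proved that finitely presented groups are accessible. In the torsion-free case, the theorems of Grushko and Stallings (see \cite{ScottWall}) give the following.

\begin{thm} \label{Grushko}
Each finitely generated, torsion-free group~$G$ is a free product $A_1 * \cdots * A_k * F_r$, where each $A_i$ is one-ended, and $d(G) = d(A_1) + \cdots + d(A_k) + r$.
\end{thm}

\section{Paths in a thickened line} \label{LineSect}

This section shows that $\Gamma = \cay(\Z;\{1,8\})$ has all of the local flexibility that will be needed later. The number~$8$ is chosen for convenience, and has not been optimized.

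\begin{definition}
Let $I = [a,b]$ be an interval of at least $8$ integers.
\begin{enumerate}
\item The \emph{left port of order~$1$} is~$a$, and the \emph{left ports of order~$2$} are $a$ and~$a+7$. The \emph{right port of order~$1$} is~$b$, and the \emph{right ports of order~$2$} are $b-7$ and~$b$.
\item A \emph{cover} of~$I$ is a family of disjoint paths in~$\Gamma$ whose vertex sets partition~$I$.
\item For $m \in \{1,2\}$, an \emph{$m$-passage} consists of $m$ disjoint paths in~$I$ that join the left ports of order~$m$ to the right ports of order~$m$. A $2$-passage is \emph{straight} if it joins $a$ to~$b-7$, and is \emph{crossed} otherwise.
\end{enumerate}
\end{definition}

The right ports of $[a,b]$ are matched to the left ports of $[b+1,c]$ by edges of~$\Gamma$. For order~$1$, the edge is $\{b,b+1\}$. For order~$2$, the edges are $\{b-7,b+1\}$ and $\{b,b+8\}$. We call these \emph{port edges}, and use them to concatenate covers of consecutive intervals.

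\begin{lem} \label{Covers}
There is a constant $N \ge 16$ with the following property. Let $I = [a,b]$ have at least $N$ elements, and let $m \in \{1,2\}$. Then $I$ has:
\begin{enumerate}
\item \label{Covers-plain} a cover by an $m$-passage, and
\item \label{Covers-turn} a cover by a path from $a$ to~$a+7$ and a path from $b-7$ to~$b$.
\end{enumerate}
Furthermore, if $e,f \in [a+N, b-N]$, then $I$ has:
\begin{enumerate}
\setcounter{enumi}{2}
\item \label{Covers-pass} a cover by an $m$-passage and a path from $e$ to~$f$ \textup(which is a single vertex if $e = f$\textup), and
\item \label{Covers-terminal} for each partition of\/ $\{a, e, b-7, b\}$ or of\/ $\{a, a+7, e, b\}$ into two pairs, a cover by two paths that join these pairs.
\end{enumerate}
\end{lem}

\begin{proof}
For $0 \le i \le 7$, we identify the integer $i + 8j$ with the point $(i,j)$, in column~$i$ and row~$j$. Then each rectangle spans a grid in~$\Gamma$. The \emph{halves} of $[0,8h-1]$ are the two $4 \times h$ rectangles in columns $0,\ldots,3$ and $4,\ldots,7$. We transfer these notions to other intervals by translation.

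\medbreak
(\ref{Covers-plain}) For $m = 1$, use the path $a, a+1, \ldots, b$. For $m = 2$, we use three pieces.
\begin{itemize}
\item The paths $0,1,\ldots,6$ and $7,8,\ldots,13$ form a straight $2$-passage that covers an interval of size~$14$.
\item By Theorem~\ref{Grid}, the halves of $[0,31]$ have hamiltonian paths from $0$ to~$24$ and from $7$ to~$31$. These form a straight $2$-passage that covers an interval of size~$32$.
\item The paths $0,1,\ldots,6,14,15,\ldots,20$ and $7,8,\ldots,13$ form a crossed $2$-passage that covers an interval of size~$21$.
\end{itemize}
Since $\gcd(14,32) = 2$, concatenation shows:
\begin{equation} \label{Twist} \tag{$*$}
\begin{minipage}{0.85\textwidth}
every sufficiently long interval is covered by a $2$-passage that is straight if the size of the interval is even, and is crossed if the size is odd.
\end{minipage}
\end{equation}

\medbreak
(\ref{Covers-turn}) Cover $[a,b-16]$ by a $2$-passage, and join its two paths by means of the path $b-15, b-14, \ldots, b-8$. The second path of the cover is $b-7, b-6, \ldots, b$.

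\medbreak
(\ref{Covers-pass}) It suffices to construct such a cover of some interval that extends only a bounded distance beyond $e$ and~$f$. If $N$ is large, then~(\ref{Covers-plain}) covers the remainder of~$I$.

Assume first that $e = f$, and translate so that $e = 0$. For $m = 1$, follow the path $-8, -7, \ldots, -1$ by the edge $\{-1,7\}$, and then by a hamiltonian path from $7$ to~$40$ in the $8 \times 5$ grid $[1,40]$. This path exists, because its endpoints are in positions $(6,0)$ and $(7,4)$ of the grid.

For $m = 2$, take the following hamiltonian paths in the halves of $[-40,-1]$ and $[1,32]$. The last column gives the positions of the endpoints in the interval, and shows that their colours differ.
\[ \begin{array}{lll}
\text{left half of } [-40,-1] & \text{from } {-40} \text{ to } {-7} & (0,0),\ (1,4) \\
\text{right half of } [-40,-1] & \text{from } {-33} \text{ to } {-2} & (7,0),\ (6,4) \\
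\text{left half of } [1,32] & \text{from } 1 \text{ to } 25 & (0,0),\ (0,3) \\
\text{right half of } [1,32] & \text{from } 6 \text{ to } 32 & (5,0),\ (7,3)
\end{array} \]
Together with the edges $\{-7,1\}$ and $\{-2,6\}$, they form a $2$-passage of $[-40,32]$ that omits only~$0$.

Now assume $e \neq f$. Their residues modulo~$8$ are at cyclic distance at most~$4$, so, after a translation, both lie in columns $2,\ldots,6$. Translating by~$8$ changes the colour of both. Hence, we can choose the translation and an integer $h \ge 4$, such that the $5 \times h$ rectangle in columns $2,\ldots,6$ and rows $0,\ldots,h-1$ contains $e$ and~$f$, extends only a bounded distance beyond them, and satisfies one of the conditions of Theorem~\ref{Grid}. (Take $h$ to be even if the colours differ. Otherwise, take $h$ to be odd, and give $e$ and~$f$ the colour of the corners.) So a path from $e$ to~$f$ covers this rectangle.

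For $m = 1$, the rest of $[-1,8h+1]$ is covered by the path
\[ -1, 7, \ldots, 8h-1, \quad 8h, 8h-8, \ldots, 0, \quad 1, 9, \ldots, 8h+1 . \]
For $m = 2$, let one path be $7, 15, \ldots, 8h-1$, and let the other be $0,1,9,8,16,17,\ldots$, which covers columns $0$ and~$1$ of rows $0,\ldots,h-1$. If $h$ is even, the second path ends at $8h-8$, so we have a $2$-passage of $[0,8h-1]$. If $h$ is odd, it ends at $8h-7$, and appending $8h$ to the first path yields a $2$-passage of $[0,8h]$.

\medbreak
(\ref{Covers-terminal}) By reflection, it suffices to consider $\{a,e,b-7,b\}$. To pair $a$ with~$e$, use the path $a, a+1, \ldots, e$. For the other path, cover $[e+9,b]$ by a $2$-passage, and join its two paths by means of $e+1, e+2, \ldots, e+8$.

For the other two partitions, translate so that $e$ is either $5 = (5,0)$ or $12 = (4,1)$. In both cases, the right half of $[0,31]$ has a hamiltonian path from $e$ to $31 = (7,3)$. Also, the path $a, a+1, \ldots, 0$ can be continued by a hamiltonian path of the left half that ends at~$24$. Now cover $[32,b]$ as in~(\ref{Twist}). The two translations give opposite parities for the size of this last interval. So one of them joins $e$ to~$b$, and the other joins $e$ to~$b-7$.
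\end{proof}

\section{A sparse system of links} \label{LinkSect}

This section shows that the connectivity of~$X$, including its connectivity at infinity, can be recovered from~$F$ and a sparse set of additional edges.

\begin{notation}
Let $X$ and~$F$ be as in Theorem~\ref{GraphThm}, and let $V = V(X)$. The components of~$F$ are \emph{lines}, and the edges of~$X$ that are not in~$F$ are \emph{chords}. The \emph{$F$-distance} between two vertices is their distance in~$F$ (so it is infinite if they are on different lines).
\end{notation}

\begin{definition}
A \emph{region} is a nonempty clopen set that cannot be partitioned into two nonempty clopen sets with no edge of~$F$ between them.
\end{definition}

By assumption, $V$ is a region. The next lemma provides regions that are arbitrarily far out. It is a combinatorial counterpart of the local connectedness of the decomposition spaces in~\cite{CashenMacura}.

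\begin{lem} \label{Regions}
If $K$ is a finite subset of~$V$, then $V \smallsetminus K$ can be partitioned into finitely many regions.
\end{lem}

\begin{proof}
We may assume $K \neq \emptyset$. Consider the partitions of $V \smallsetminus K$ into nonempty clopen sets, such that no edge of~$F$ joins two different parts. There is at least one, namely the trivial partition. Since $F$ meets every finite edge cut, some edge of~$F$ leaves each part, and this edge must go to~$K$. So there are at most $2|K|$ parts. In a partition with as many parts as possible, each part is a region.
\end{proof}

\begin{lem} \label{Route}
Let $R$ be a region, and let $L$ be a finite set of vertices. Any two vertices of~$R$ are joined by a path in $X[R]$ whose chords have no endpoint in~$L$.
\end{lem}

\begin{proof}
Delete from $X[R]$ the finitely many chords that have an endpoint in~$L$, and let $U$ be the vertex set of a component of the resulting graph. Each edge of~$X$ that leaves~$U$ either was deleted or leaves~$R$, so $U$ is clopen. No edge of~$F$ joins $U$ to $R \smallsetminus U$. Therefore $U = R$.
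\end{proof}

\begin{definition}
A \emph{link} is a finite path in~$X$ whose first and last edges are chords. Deleting the chords from a link leaves a collection of subpaths of lines (some of which may be single vertices). These are the \emph{sites} of the link. The two endpoints of the link are sites, called its \emph{terminals}. Its other sites are \emph{passes}.
\end{definition}

\begin{prop} \label{Links}
Let $D$ be a positive integer. There exist a family~$\mathcal{L}$ of links and, for each edge $xy$ of~$X$, a path $P_{xy}$ from $x$ to~$y$, such that:
\begin{enumerate}
\item \label{Links-concat} each $P_{xy}$ is a concatenation of edges of~$F$ and members of~$\mathcal{L}$,
\item \label{Links-finite} each vertex lies on only finitely many of the paths $P_{xy}$, and
\item \label{Links-sparse} the $F$-distance between any two sites of members of~$\mathcal{L}$ \textup(whether of the same member or of different members\textup) is greater than~$D$.
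\end{enumerate}
\end{prop}

\begin{proof}
Let $\emptyset = K_0 \subseteq K_1 \subseteq \cdots$ be finite sets whose union is~$V$. Fix a partition $\mathcal{R}_n$ of $V \smallsetminus K_n$ into finitely many regions, with $\mathcal{R}_0 = \{V\}$. For each edge $xy$, let $n(xy)$ be the largest~$n$, such that $x$ and~$y$ are in the same member of~$\mathcal{R}_n$, and call this member $R_{xy}$.

We will choose $P_{xy}$ inside $R_{xy}$. This guarantees~(\ref{Links-finite}). Indeed, for each~$n$, all but finitely many edges have both endpoints in a single member of~$\mathcal{R}_n$. For these edges, we have $n(xy) \ge n$, so $P_{xy}$ avoids~$K_n$.

Enumerate the edges of~$X$, and treat them in turn. When we reach $xy$, let $R = R_{xy}$. Let $L$ be the finite set of vertices that are within $F$-distance~$D$ of either a previously chosen path or an endpoint of an edge in $\delta_X(R)$. Among the paths from $x$ to~$y$ provided by Lemma~\ref{Route}, let $P_{xy}$ be one with the fewest chords.

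If $P_{xy}$ meets a component of $F[R]$, then the part of~$P_{xy}$ between its first and last vertices in this component contains no chord. (Otherwise, we could replace this part by a path in the component, and reduce the number of chords.) So $P_{xy}$ consists of subpaths $Q_0, Q_1, \ldots, Q_t$ that lie in distinct components of $F[R]$, with $Q_{i-1}$ joined to~$Q_i$ by a chord. Delete the edges of $Q_0$, of~$Q_t$, and of each $Q_i$ whose length is greater than~$D$. The nontrivial components of what remains are links, and we put them into~$\mathcal{L}$. Then (\ref{Links-concat}) holds.

It remains to verify~(\ref{Links-sparse}). Each new site has length at most~$D$, and its endpoints are endpoints of chords of~$P_{xy}$, so they are not in~$L$. Hence, each new site is at $F$-distance greater than~$D$ from all earlier sites. Now consider two new sites on the same line. If they are in the same component of $F[R]$, then they are the endpoints of some $Q_i$ of length greater than~$D$. If not, then an edge of $\delta_X(R)$ lies between them on the line, so their $F$-distance is greater than~$D$, by the definition of~$L$.
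\end{proof}

\section{Constructing the hamiltonian circle} \label{CircleSect}

This section combines the results of Sections~\ref{LineSect} and~\ref{LinkSect}.

\begin{proof}[\bf Proof of Theorem~\ref{GraphThm}]
Let $N$ be as in Lemma~\ref{Covers}, and apply Proposition~\ref{Links} with $D = 4N$. From now on, ``link'' means a member of~$\mathcal{L}$. Identify each line with~$\Z$, so $X^+$ contains a copy of~$\Gamma$ on each line.

\step{1}{An auxiliary multigraph.}
We partition each line into finite intervals with at least $N$ vertices each, which are alternately called \emph{stations} and \emph{gaps}. Enlarge each site by $N$ vertices on both sides. Call the resulting interval a station if the site is a terminal, and a gap if it is a pass. At least $2N$ vertices lie between two consecutive intervals of this kind, and we make them into one interval or two, whichever is needed for the two types to alternate. Any infinite remainder is cut into intervals of size~$N$.

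Let $E_0$ be the multigraph whose vertices are the stations, with the following edges:
\begin{itemize}
\item each gap gives an edge that joins the two neighbouring stations, and
\item each link gives an edge that joins the stations containing its terminals.
\end{itemize}
Then $E_0$ is locally finite and has no loops. For a set~$W$ of stations, let $\widehat W \subseteq V$ be the union of these stations and the gaps immediately to their right. We claim:
\begin{equation} \label{Faithful} \tag{$**$}
\begin{minipage}{0.85\textwidth}
if $W$ is clopen in~$E_0$, then $\widehat W$ is clopen in~$X$. If, in addition, $\emptyset \neq W \neq V(E_0)$, then $\delta_{E_0}(W)$ contains a gap.
\end{minipage}
\end{equation}
The edges of~$F$ that leave~$\widehat W$ are in bijection with the gaps in $\delta_{E_0}(W)$, so there are finitely many. If an edge $xy$ of~$X$ leaves~$\widehat W$, then Proposition~\ref{Links}(\ref{Links-concat}) shows that $P_{xy}$ contains one of these edges of~$F$, or one of the finitely many links in $\delta_{E_0}(W)$. By Proposition~\ref{Links}(\ref{Links-finite}), this is true for only finitely many edges~$xy$. So $\widehat W$ is clopen. The second assertion follows, because $F$ meets every finite edge cut of~$X$. In particular, $E_0$ is connected.

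\step{2}{Making the cuts even.}
The sets $\delta_{E_0}(W)$, with $W$ clopen, form a vector space~$\mathcal{C}$ over~$\Z/2\Z$, under symmetric difference. Let $\mathcal{G}$ be the vector space of finite sets of gaps. By~(\ref{Faithful}), the linear map $\mathcal{C} \to \mathcal{G}$ that discards the links is injective. Hence, the linear functional ``size modulo~$2$'' on~$\mathcal{C}$ is the composition of this map with some linear functional~$\lambda$ on~$\mathcal{G}$. Let $J$ be the set of gaps~$I$, such that $\lambda(\{I\}) = 1$. Then
\[ |\delta_{E_0}(W)| \equiv |\delta_{E_0}(W) \cap J| \pmod 2 \qquad \text{for all clopen~$W$} . \]
Let $E$ be obtained from~$E_0$ by doubling each edge in~$J$. All finite edge cuts of~$E$ are even, so Theorem~\ref{Euler} provides an Euler tour~$\sigma$ of~$E$ that visits each end exactly once.

Each gap has multiplicity $1$ or~$2$ in~$E$, and each station has even degree. So the two gaps next to a station have equal multiplicities if the station has no terminal, and have multiplicities $1$ and~$2$ (in some order) if it has a terminal.

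\step{3}{Turning the tour into a $2$-factor.}
Consider a gap of multiplicity~$m$. If it contains no site, cover it by an $m$-passage, using Lemma~\ref{Covers}(\ref{Covers-plain}). If it contains a pass with endpoints $e$ and~$f$, cover it by an $m$-passage and a path from $e$ to~$f$, using Lemma~\ref{Covers}(\ref{Covers-pass}), and substitute this path for the pass in its link. In both cases, extend the $m$-passage by port edges into the two neighbouring stations.

Now each edge of~$E$ is represented by a path in~$X^+$, which we call a \emph{strand}. The strands are disjoint, and their interior vertices are exactly the vertices in the gaps. Their endpoints are ports and terminals of the stations. For each gap of multiplicity~$2$, we are still free to decide which of its two strands represents which of the two parallel edges.

We wish to cover each station by paths that join the endpoints of strands according to the pairing determined by~$\sigma$. First consider the stations without a terminal.
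\begin{itemize}
\item If the neighbouring gaps have multiplicity~$1$, use Lemma~\ref{Covers}(\ref{Covers-plain}).
\item If they have multiplicity~$2$, and $\sigma$ pairs each edge with the edge parallel to it, use Lemma~\ref{Covers}(\ref{Covers-turn}).
\item Otherwise, $\sigma$ pairs the two edges on the left with the two edges on the right. Cover the station by any $2$-passage. Whatever decision is made in one of the two neighbouring gaps, there is a decision in the other that makes this passage agree with~$\sigma$.
\end{itemize}
The requirements in the last case only relate consecutive gaps on a line. So we can meet all of them, by working outward from one gap on each line. After this has been done, Lemma~\ref{Covers}(\ref{Covers-terminal}) provides the required cover of each station that has a terminal.

The union of the strands and the covers of the stations is a $2$-factor~$C$ of~$X^+$. Let $Y$ be the union of~$C$ and the edges of~$F$ that lie inside stations.

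\step{4}{$C$ is a hamiltonian circle in~$Y$.}
Each station is finite and is connected in~$Y$. Contracting all of them to points yields a subdivision of~$E$. So $Y$ is connected, and the contraction extends to a continuous map $\kappa \colon |Y| \to |E|$ that is a bijection on ends.

Each visit of~$\sigma$ to a station corresponds to one path in the cover of that station. Replace each of these countably many points of~$S^1$ by a closed interval. The result is again a circle, and $\sigma$ lifts to a map~$\tau$ from this circle to~$|Y|$ that traverses the corresponding path on each inserted interval. The map~$\tau$ is injective, because $\sigma$ visits each end only once. Its image consists of~$C$ and the ends.

Continuity of~$\tau$ is clear, except at a point~$t$ that maps to an end. Suppose $t_n \to t$. Then $\kappa\tau(t_n) \to \kappa\tau(t)$, because $\sigma$ is continuous. Since $|Y|$ is compact, and $\tau(t)$ is the only point that $\kappa$ maps to $\kappa\tau(t)$, this implies $\tau(t_n) \to \tau(t)$. Hence, $\tau$ is an embedding of the circle.

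\step{5}{$Y$ and~$X^+$ have the same clopen sets.}
Since $Y \subseteq X^+$, each clopen set of~$X^+$ is clopen in~$Y$. Conversely, let $U$ be clopen in~$Y$, and let $W$ be the set of stations that are contained in~$U$. Say that a set \emph{splits} a station or strand if it contains some, but not all, of its vertices. Stations and strands are connected in~$Y$, so $U$ splits only finitely many of them. Hence, $W$ is clopen in~$E_0$. By~(\ref{Faithful}) and Observation~\ref{SameClopen}, the set $\widehat W$ is clopen in~$X^+$, so it also splits only finitely many strands.

The sets $U$ and~$\widehat W$ agree on each station that is not split by~$U$. So they agree on each strand that is split by neither set and ends in such a station. This accounts for all but finitely many vertices. Therefore, $U$ differs from~$\widehat W$ by a finite set, and is clopen in~$X^+$.

\medbreak
Now Corollary~\ref{Transfer} shows that $C$ is a hamiltonian circle in~$X^+$.
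\end{proof}

\begin{remark} \label{TorsionRem}
The lines need not be cosets of a cyclic subgroup. Suppose $G$ has one end, and has an infinite subgroup~$H$ that is generated by $k$ elements. The cube of the corresponding Cayley graph of~$H$ has a hamiltonian circle \cite[Thm.~5]{Georgakopoulos}, whose components are two-way-infinite paths. Translate it to each left coset of~$H$ to obtain~$F$. Each finite edge cut of a Cayley graph of~$G$ has a finite side, and therefore meets~$F$. So Theorem~\ref{GraphThm} shows that any connected, locally finite Cayley graph of~$G$ becomes hamiltonian if we add the elements of length at most~$24$ in~$H$. There are at most $(2k+1)^{24}$ of these, regardless of the rank of~$G$. This applies to many torsion groups.
\end{remark}

\section{Binding elements} \label{GroupSect}

This section proves Theorems~\ref{Main} and~\ref{TorsionFree}. By Corollary~\ref{BindingCor}, the task is to find suitable binding elements. We will use the fact that if $w$ has infinite order, then no nonempty finite set satisfies $Uw = U$. Hence, to show that $w$ is binding, it suffices to show that each clopen set with $Uw = U$ is finite or cofinite.

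\subsection{Groups with finitely many ends}

\begin{lem} \label{FewEnds}
In a finitely generated group with one or two ends, each element~$w$ of infinite order is binding.
\end{lem}

\begin{proof}
If there is one end, then each clopen set is finite or cofinite. If there are two ends, then $\langle w \rangle$ has finite index, so it meets every ball of sufficiently large radius. An infinite clopen set contains arbitrarily large balls. So if a clopen set~$U$ is neither finite nor cofinite, then $\langle w \rangle$ meets both $U$ and its complement. This implies $Uw \neq U$.
\end{proof}

\subsection{A Whitehead criterion}

\begin{assumption} \label{TreeAssump}
The group~$G$ acts on a tree~$T$ as in Definition~\ref{AccessibleDefn}, with no global fixed point. We fix a vertex~$o$ of~$T$.
\end{assumption}

\begin{lem} \label{Colouring}
Let $U$ be a clopen subset of~$G$, with indicator function $1_U$. There is a colouring $c \colon V(T) \to \{0,1\}$, such that only finitely many edges are bichromatic, and $c(go) = 1_U(g)$ for all but finitely many $g \in G$.
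\end{lem}

\begin{proof}
Let $\Delta$ be a finite subtree that contains~$o$ and an edge from each orbit. For $v \in V(T)$, let $B_v = \{\, g \in G \mid v \in g\Delta \,\}$. Then $B_{hv} = hB_v$, and $B_v$ is the union of a finite, nonzero number of right cosets of the stabilizer~$G_v$. Each element of~$G$ is in only finitely many of these sets.

The stabilizers are finitely generated, and there are finitely many orbits of vertices. So we can choose a locally finite, connected Cayley graph of~$G$ in which each $B_v$ induces a connected subgraph. Since $G_v$ acts freely on this subgraph, with finitely many orbits, the subgraph is finite or one-ended. Hence, $1_U$ takes some value $c(v)$ on all but finitely many elements of~$B_v$. If $B_v$ is finite, we choose $c(v)$ to be a value that is taken on~$B_v$.

If $1_U$ is not constant on~$B_v$, then $B_v$ contains both endpoints of an edge that leaves~$U$. This happens for only finitely many~$v$. Therefore, the set
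\[ Z = \{\, g \in G \mid \text{$1_U(g) \neq c(v)$ for some $v \in g\Delta$} \,\} \]
is finite. For $g \notin Z$, all vertices of $g\Delta$ have colour $1_U(g)$. The conclusion follows, since $o \in \Delta$, and each edge of~$T$ is in some translate of~$\Delta$.
\end{proof}

\begin{definition}
\leavevmode
\begin{enumerate}
\item Let $w \in G$ be hyperbolic, and let $v \in V(T)$. The vertices of the \emph{Whitehead graph} $\mathsf{Wh}_v(w)$ are the edges of~$T$ at~$v$. Two of them are adjacent if some $G$-translate of the axis of~$w$ contains both.
\item A graph is \emph{robust} if the graph itself, and each graph obtained from it by deleting one vertex, either is connected or has no finite component.
\end{enumerate}
\end{definition}

Note that adding edges to a robust graph keeps it robust.

\begin{prop} \label{Whitehead}
If $w$ is hyperbolic, and\/ $\mathsf{Wh}_v(w)$ is robust for all $v \in V(T)$, then $w$ is binding.
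\end{prop}

\begin{proof}
Let $U$ be clopen, with $Uw = U$. Root $T$ at~$o$, and define the \emph{weight} of an edge to be the distance from~$o$ to its farther endpoint. Choose a colouring~$c$ as in Lemma~\ref{Colouring}, such that the total weight of the bichromatic edges is minimal. It suffices to show that $c$ is constant, for then $U$ is finite or cofinite.

Suppose not. Let $\varepsilon$ be a bichromatic edge of maximal weight, and let $v$ be its endpoint that is closer to~$o$. For each child of~$v$, the subtree consisting of that child and its descendants is monochromatic. Let $H$ be the subgraph of $\mathsf{Wh}_v(w)$ that is induced by the edges from $v$ to its children. So $H$ is obtained by deleting at most one vertex.

We claim that if two vertices of~$H$ are adjacent, then the corresponding subtrees have the same colour. For some $g \in G$, the $g$-translate of the axis of~$w$ has one end in each of the two subtrees. So $gw^n o$ lies in one subtree for all large positive~$n$, and in the other for all large negative~$n$. For all but finitely many~$n$, we have
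\[ c(gw^n o) = 1_U(gw^n) = 1_U(g) . \]
This proves the claim.

Hence, all vertices in the component of~$H$ that contains~$\varepsilon$ are bichromatic edges of~$T$. So this component is finite, and robustness implies that it is all of~$H$. Thus, $v$ has finite degree, and all of its children have the colour opposite to $c(v)$. Since edge stabilizers are finite, $G_v$ is finite, so only finitely many $g$ satisfy $go = v$. Therefore, changing the colour of~$v$ produces another colouring as in Lemma~\ref{Colouring}. The edges from $v$ to its children are no longer bichromatic. The only edge that can become bichromatic is the edge to the parent of~$v$, whose weight is less than the weight of~$\varepsilon$. This contradicts minimality.
\end{proof}

\subsection{Accessible groups}

\begin{lem} \label{LongAxis}
Suppose that $G$ has infinitely many ends, and that $T$ is the union of the axes of hyperbolic elements. For any finite collection of paths of length~$2$ in~$T$, there is a hyperbolic element whose axis contains a translate of each of them.
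\end{lem}

\begin{proof}
First, note that $G$ does not fix an end of~$T$. Otherwise, the displacement toward this end would be a nontrivial homomorphism $G \to \Z$. Any finitely many elements of its kernel fix a common edge, and the orders of the edge stabilizers are bounded, so the kernel would be finite. Then $G$ would have two ends.

We claim that if $\alpha$ and~$\beta$ are oriented edges, then there is a path of length at least~$2$ that begins with~$\alpha$ and ends with a translate of~$\beta$ (respecting the orientations). Choose hyperbolic elements $h$ and~$k$ whose axes contain $\alpha$ and~$\beta$, respectively, and that translate in the directions of these edges. Let $\xi$ be the repelling end of~$h$. Since $\xi$ is not fixed by~$G$, its orbit contains an end other than the attracting end of~$k$. Applying a large power of~$k^{-1}$ yields a translate of~$\xi$ that lies behind~$\beta$. Equivalently, some translate $\beta'$ of~$\beta$ points away from~$\xi$. For large~$n$, the edge $h^n\beta'$ lies in front of~$\alpha$, and both of these edges point away from~$\xi$. This proves the claim.

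Orient the given paths, and let $\alpha$ be the first edge of the first one. By using the claim repeatedly, we obtain a path that begins with~$\alpha$, runs through translates of all of the given paths, and ends with a translate $g\alpha$. The $\langle g \rangle$-translates of this path fit together without backtracking. So $g$ is hyperbolic, and its axis contains the path.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
By Corollary~\ref{BindingCor}, it suffices to find a binding element. By Lemma~\ref{FewEnds}, we may assume that $G$ has infinitely many ends. Let $G$ act on~$T$ as in Definition~\ref{AccessibleDefn}. Vertex stabilizers have at most one end, so there is no global fixed point. Replace $T$ by the union of the axes of the hyperbolic elements.

For each vertex~$v$, the finitely generated group~$G_v$ acts on the edges at~$v$, with finitely many orbits and with finite stabilizers. So this set of edges is the vertex set of a connected, locally finite, $G_v$-invariant graph~$\Lambda_v$. The square $\Lambda_v^2$ has finitely many orbits of edges. It is robust, because it remains connected when any one vertex is deleted.

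Each edge of~$\Lambda_v^2$ is a path of length~$2$ in~$T$. Choose one from each $G_v$-orbit, for one vertex~$v$ in each $G$-orbit, and let $w$ be the element that Lemma~\ref{LongAxis} provides for these finitely many paths. Then $\mathsf{Wh}_v(w)$ contains~$\Lambda_v^2$ for each of the chosen vertices. So all of the Whitehead graphs of~$w$ are robust, and Proposition~\ref{Whitehead} shows that $w$ is binding.
\end{proof}

\subsection{Torsion-free groups}

To save a generator, we put the binding element into a generating set of minimum size.

\begin{prop} \label{Primitive}
If $G$ is finitely generated and torsion-free, but is not free, then some generating set of size $d(G)$ contains a binding element.
\end{prop}

\begin{proof}
Write $G = A_1 * \cdots * A_k * F_r$ as in Theorem~\ref{Grushko}, so $k \ge 1$. Let $S$ consist of a minimum generating set of each~$A_i$ and a basis $t_1,\ldots,t_r$ of~$F_r$, so $|S| = d(G)$. If $k + r = 1$, then $G$ has one end, and Lemma~\ref{FewEnds} applies. So assume $k + r \ge 2$.

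Consider the graph of groups that has a central vertex with trivial group, an edge from this vertex to a vertex with group~$A_i$ for each~$i$, and a loop at the central vertex for each~$t_j$. Its Bass--Serre tree~$T$ satisfies Assumption~\ref{TreeAssump}.

Choose $b_i \in S \cap A_i$ for each~$i$. Since $A_1$ is not cyclic, there is also some $a \in S \cap A_1$ with $a \neq b_1$. We consider words in the letters $b_1,\ldots,b_k, t_1^{\pm1},\ldots,t_r^{\pm1}$. Call a two-letter word \emph{forbidden} if it has the form $b_ib_i$, $t_jt_j^{-1}$, or $t_j^{-1}t_j$. There is a word~$u$ that contains no forbidden two-letter word, contains every other two-letter word, and neither begins nor ends with~$b_1$. Indeed, every letter other than~$b_1$ may precede or follow~$b_1$, so the permitted two-letter words can be strung together by inserting at most one letter between consecutive ones.

Let $w = au$. Since $u$ is a word in $S \smallsetminus \{a\}$, replacing $a$ by~$w$ in~$S$ gives another generating set. The word $au$ is cyclically reduced, so $w$ is hyperbolic, and its axis projects to the closed path that this word spells out in the graph of groups. We now inspect the Whitehead graphs.
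\begin{itemize}
\item A vertex of~$T$ over the central vertex has $k + 2r$ edges. Each pair of distinct edges is traversed by one of the permitted two-letter words. So the Whitehead graph is complete.
\item At a vertex over the vertex with group~$A_i$, the edges can be identified with the elements of~$A_i$. Since the letter $b_i$ occurs in~$u$, the Whitehead graph joins $g$ to $gb_i$ for all $g \in A_i$. Since $b_i$ has infinite order, each vertex of the Whitehead graph lies on a two-way-infinite path. So there is no finite component, even after a vertex is deleted.
\end{itemize}
All of these graphs are robust, so $w$ is binding, by Proposition~\ref{Whitehead}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TorsionFree}]
If $G$ is free of rank at least~$2$, this is the theorem of Miraftab and Morris~\cite{MiraftabMorris}. Otherwise, $G$ has a generating set~$S$ of size $d(G)$ that contains a binding element~$w$. (Use Lemma~\ref{FewEnds} if $G \cong \Z$, and Proposition~\ref{Primitive} if $G$ is not free.) By Corollary~\ref{BindingCor}, the graph $\cay \bigl( G; S \cup \{w^8\} \bigr)$ has a hamiltonian circle.
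\end{proof}

\end{document}
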